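\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{Remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}_d}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Anisotropic adaptation in multivariate regression with errors in variables and an irregular design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study multivariate nonparametric regression when the covariates carry an additive error of known law. We construct one data-driven estimator that adapts to anisotropic H\"older smoothness of any order, and to unknown axes of anisotropy, when the design density is only bounded above and below. It satisfies a sup-norm oracle inequality for every error law with nonvanishing Fourier transform. For ordinary smooth errors, we prove that the logarithm in its rate is unavoidable at a point in every dimension, even for Gaussian responses of known variance. Finally, the upper bound on the design density cannot be removed: without it, adaptation can have a polynomial cost.
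\end{abstract}

\noindent\textbf{Primary subjects.} 62G08, 62C20.

\section{Introduction}

Let $(W_1,Y_1),\dots,(W_n,Y_n)$ be independent copies of a pair $(W,Y)\in\R^d\times\R$ with
$$Y=m(X)+\eps,\qquad W=X+\delta,\qquad \E[\eps\mid X]=0.$$
The covariate $X$ is not observed and has an unknown density $f$. The error $\delta$ is independent of $(X,Y)$ and has a known law $g$. The goal is to recover $m$ inside the cube $\Omega=[0,1]^d$.

Deconvolution kernel estimators of $m$ go back to Fan and Truong \cite{FT}. Comte and Taupin \cite{CT} obtained adaptive rates in dimension one by dividing an estimator of $mf$ by an estimator of $f$. Chichignoud, Hoang, Pham Ngoc and Rivoirard \cite{CHPR} treated the anisotropic multivariate problem with a ratio of the same type. For Gaussian $\eps$, and independent error coordinates of ill-posedness $\nu$, their Theorems 2 and 3 give the pointwise rate
\begin{equation}\label{old}
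(\log n/n)^{\bar\beta/(2\bar\beta+2\nu+1)},\qquad 1/\bar\beta=\textstyle\sum_l1/\beta_l,\qquad \beta\in(0,1]^d .
\end{equation}
Their proof requires both $mf$ and $f$ to have smoothness $\beta$, and their procedure uses $\|m\|_\infty$ and the variance of $\eps$. They conjecture that the logarithm is also necessary when $d\ge2$ (their Remark 1). The companion problem of anisotropic density deconvolution is studied in \cite{CL,Reb,LW}.

Local polynomials are the natural way to reduce the influence of $f$, and Delaigle, Fan and Carroll \cite{DFC} extended them to noisy covariates in dimension one. The difficulty is adaptation to anisotropy. Bandwidth vectors are not totally ordered, and the method of Goldenshluger and Lepski \cite{GL} compares them through smoothing operators that commute. Weighting by an irregular $f$ destroys this property. Even for observed covariates, the anisotropic result of Chichignoud and Lederer \cite{ChL} is restricted to locally constant fits and a uniform design. One can reweight observed covariates by an estimate of $1/f(X_i)$, as in \cite{BLR}, but here the $X_i$ are hidden. Design smoothness has recently been removed in a different problem, that of $L^2$ confidence sets with observed covariates \cite{AL}.

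We prove three results.
\begin{itemize}
\item A single estimator attains \eqref{old}, in sup-norm, for all $\beta\in(0,\infty)^d$ and with \emph{no smoothness assumption on $f$} (Theorems \ref{oracle} and \ref{rates}). It needs slightly more than two moments of $Y$, and knows no bound on $m$, $f$, $\eps$ or $\beta$. It also adapts to unknown axes of anisotropy, a form of structural adaptation studied in white noise in \cite{GL09}.
\item The logarithm is necessary in every dimension, within the Gaussian model of \cite{CHPR} (Theorem \ref{lower}). This proves their conjecture.
\item If $f$ is bounded below but not above, adaptation at these rates can be impossible (Theorem \ref{unbounded}).
\end{itemize}
We select the simplest function compatible with the data at all resolutions, an idea found in \cite{Nem,DK}. The main new tool is a deterministic stability inequality (Proposition \ref{stab}), which takes the place of commutativity.

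Section \ref{secest} defines the estimator and Section \ref{secrates} states the results. All proofs are in Section \ref{secproofs}.

\paragraph{Notation}
We write $\F u(t)=\int e^{-i\langle t,y\rangle}u(y)dy$, and call the support of the distribution $\F u$ the spectrum of $u$. The closed Euclidean unit ball is $\B$. An \emph{ellipsoid} is a set $E=S\B$ with $S$ an invertible matrix. Its volume is $|E|$ and its smallest semi-axis is $r(E)$. The space of bounded continuous real functions with spectrum in $E$ is denoted by $V(E)$. Unless a domain is indicated, norms are taken over $\R^d$. Products and quotients of vectors are coordinatewise.

\section{The estimation procedure}\label{secest}

\subsection{Deconvolution kernels and local statistics}

We assume throughout that $\F g$ does not vanish. The law $g$ need not be a product or have a density; in particular $\delta=0$ is allowed.

Fix a radial Schwartz function $K$ with $0\le\F K\le1$, $\F K=1$ on $\frac32\B$ and $\F K=0$ outside $2\B$. For $E=S\B$, define $K_E$ by $\F K_E(t)=\F K(S^{-1}t)$, so that $\|K_E\|_1=\|K\|_1$. Ellipsoids play the role of resolution levels. Put
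$$\omega_E=|64E|,\qquad \Lambda_E^2=\int_{64E}|\F g(t)|^{-2}dt\ \ge\ \omega_E .$$
Let $\cE$ be the set of ellipsoids $E=S\B$ such that $S$ has integer entries in $[-n,n]$ and $\omega_E\le n/\log^2n$. For $E\in\cE$, define the real function $T_E$ by $\F T_E=\F K_{32E}/\F g$. As in \cite{FT}, $T_E*g=K_{32E}$. With
$$\tau_E=\Big(\frac n{\omega_E\log n}\Big)^{1/2},\qquad Y_{i,E}=Y_i\one_{\{|Y_i|\le\tau_E\}},$$
we estimate $K_{32E}*f$ and $K_{32E}*(mf)$ by
$$\hat f_E(z)=\frac1n\sum_{i=1}^nT_E(z-W_i),\qquad \hat p_E(z)=\frac1n\sum_{i=1}^nY_{i,E}\,T_E(z-W_i).$$

\subsection{Selection rule}

For a constant $\gamma\ge1$, set
$$\hat\sigma_E^2=\sup_z\frac1n\sum_{i=1}^n(1\vee|Y_{i,E}|)^2\,T_E(z-W_i)^2,\qquad
\Gamma(E)=2\gamma\big(\hat\sigma_E+(2\gamma+2)\Lambda_E\big)\sqrt{\frac{\log n}n},$$
and $\pi(E)=e^{-\sqrt{r(E)}}\log n$.

A \emph{candidate} is a triple $(E',m',f')$. Here $E'\in\cE$, $f'$ is any probability density, and $m'$ is a measurable function with $|m'|\le\log n$ that coincides on $\Omega$ with some $u'\in V(E')$ satisfying $\|u'\|_\infty\le\log n$. Its score is
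\begin{align*}
\hat R(E',m',f')={}&\max_{F\in\cE}\Big\{\|K_{32F}*(m'f')-\hat p_F\|_\infty\vee\|K_{32F}*f'-\hat f_F\|_\infty-\Gamma(F)\Big\}_+\\
&+\Gamma(E')+\pi(E').
\end{align*}
This has the shape of the criterion in \cite{GL}, but it compares a candidate directly with the data. We choose a candidate whose score is within $1/n$ of the infimum, and let $\hat m$ be its second component.

The choice can be made measurably. For fixed $E'$, the score is continuous in $(m'f',f')\in L^1\times L^1$, a separable space. So a fixed countable family of candidates gives the same infimum, and we take its first suitable member.

The density $f'$ only certifies that $m'$ can explain the data. It need not be close to $f$, and we never divide by it. The minimization is nonconvex and infinite-dimensional. Unlike \cite{CHPR}, we offer no practical algorithm.

\section{Rates of convergence}\label{secrates}

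Our assumption on $(X,Y)$ is that, for some unknown $A\ge1$ and $\mu>2$,
\begin{equation}\tag{H}
|m|\le A,\qquad \E[|Y|^\mu\mid X]\le A,\qquad f\le A\ \text{ on }\R^d,\qquad f\ge1/A\ \text{ on }\Omega .
\end{equation}
Fix a compact set $\Omega_0\subset(0,1)^d$, which may be a single point. Any other cube can be used in place of $\Omega$.

\subsection{Oracle inequality and upper bounds}

Define
$$B(E)=\inf\Big\{\sup_\Omega|m-u|:\ u\in V(E),\ \|u\|_\infty\le\log n\Big\},$$
$$\cR_n=\min_{E\in\cE}\Big\{B(E)+\Lambda_E\sqrt{\frac{\log n}n}+\pi(E)\Big\}.$$

\begin{Th}\label{oracle}
Let $q\ge1$ and $\gamma\ge d^2+q+2$, and assume (H). There are positive constants $c,C,n_0$, depending only on $d,q,\gamma,K,A,\mu,\Omega_0$, such that whenever $n\ge n_0$ and $\cR_n\le c$,
$$\E\sup_{\Omega_0}|\hat m-m|^q\le C\,\cR_n^q .$$
\end{Th}

The bias $B(E)$ involves $m$ alone. The second term bounds the stochastic error of deconvolution. The term $\pi(E)$ pays for using the lower bound on $f$ only on $\Omega$, and is negligible in the applications below.

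\begin{definition}
Let $\beta\in(0,\infty)^d$, $L>0$ and $k_l=\lceil\beta_l\rceil-1$. The class $\HH(\beta,L)$ consists of the functions $M:\R^d\to[-L,L]$ such that, for all $l$, $y\in\R^d$ and $z\in\R$,
$$|\partial_l^{k_l}M(y+ze_l)-\partial_l^{k_l}M(y)|\le L|z|^{\beta_l-k_l}.$$
For an orthogonal matrix $U$, we write $m\in\HH(\beta,L,U)$ if $m(y)=M(Uy)$ on $\Omega$ for some $M\in\HH(\beta,L)$.
\end{definition}

\begin{Th}\label{rates}
Let $q,\gamma$ be as in Theorem \ref{oracle}. For all $\beta\in(0,\infty)^d$ and $L>0$, uniformly over the models satisfying (H) with $m\in\HH(\beta,L,U)$,
$$\E\sup_{\Omega_0}|\hat m-m|^q=O\big(\psi_n(\beta)^q\big)$$
in each of the following cases, where $c_g,b,\varrho>0$ and $\nu,\nu_l\ge0$.
\begin{enumerate}
\item[(i)] $|\F g(t)|\ge c_g\prod_l(1+|t_l|)^{-\nu_l}$, $U$ is the identity, and
$$\psi_n(\beta)=\Big(\frac{\log n}n\Big)^{1/(2+\kappa)},\qquad \kappa=\sum_{l=1}^d\frac{2\nu_l+1}{\beta_l}.$$
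\item[(ii)] $|\F g(t)|\ge c_g(1+|t|)^{-\nu}$, $U$ is arbitrary and unknown, and $\psi_n(\beta)$ is as in (i) with $\kappa=\sum_l1/\beta_l+2\nu/\min_l\beta_l$.
\item[(iii)] $|\F g(t)|\ge c_g\exp(-b|t|^\varrho)$, $U$ is arbitrary and unknown, and $\psi_n(\beta)=(\log n)^{-\min_l\beta_l/\varrho}$.
\end{enumerate}
\end{Th}

When all $\nu_l$ equal $\nu$, the rate in (i) is \eqref{old}. It now holds for every $\beta$ and for designs that may be discontinuous everywhere.

\subsection{Lower bounds}

Here $\psi_n$ and $\kappa$ are as in Theorem \ref{rates}(i), and $x\in(0,1)^d$ is fixed. We assume that the derivatives below exist, are continuous, and satisfy
\begin{equation}\tag{G}
|\partial^\alpha\F g(t)|\le C_g\prod_l(1+|t_l|)^{-\nu_l},\qquad\alpha\in\{0,1\}^d .
\end{equation}
These bounds follow from the assumptions of \cite{CHPR}. Fix a bounded density $f_0$ that is constant on $\Omega$ and satisfies $f_0(y)\ge c_0\prod_l(1+y_l^2)^{-1}$ for some $c_0>0$. It may be taken smooth.

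\begin{Th}\label{lower}
Assume (G). Let $f=f_0$, and let $\eps\sim\mathcal N(0,s^2)$ be independent of $X$, with $f_0$ and $s>0$ known. For every $\beta\in(0,\infty)^d$ there is $\eta>0$ with the following property. Let $L,\zeta>0$ and $0<\beta'_l\le(1+\eta)\beta_l$ for all $l$. If estimators $\tilde m_n$ satisfy
$$\sup_{m\in\HH(\beta',L)}\E|\tilde m_n-m(x)|=O\big(n^{-\zeta}\psi_n(\beta)\big),$$
then
$$\liminf_{n\to\infty}\ \psi_n(\beta)^{-1}\sup_{m\in\HH(\beta,L)}\E|\tilde m_n-m(x)|>0 .$$
\end{Th}

Take $\beta'=(1+\eta)\beta$. An estimator whose risk is $o(\psi_n(\beta))$ on $\HH(\beta,L)$ must then lose a power of $n$ against $\hat m$ on $\HH(\beta',L)$, along a subsequence. Thus the rate in (i) cannot be improved at any $\beta$. The same holds for (ii) if $|\partial^\alpha\F g(t)|\le C_g(1+|t|)^{-\nu}$: use (G) with $\nu_l=\nu$ for one coordinate of smallest $\beta_l$, and $\nu_l=0$ for the others. We make no optimality claim for (iii).

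\begin{Remark}
The usual proof of such a result \cite{Lep,BL,Klu} compares $m=0$ with a bump of height $\psi_n$ and widths $\psi_n^{1/\beta_l}$. This can fail here. The bump changes $\E Y^2$ by about $\psi_n^{2+1/\bar\beta}$, which exceeds $n^{-1/2}$ by a power of $n$ when $\sum_l(2\nu_l-1)/\beta_l>2$. We therefore match several powers of the two regression functions. Moment matching is classical \cite{LNS}; we implement it with Prouhet--Thue--Morse signs \cite{AS}.
\end{Remark}

Some lower bound on $f$ is needed to identify $m$. One might hope that the upper bound in (H) is superfluous. It is not.

\begin{Th}\label{unbounded}
Let $d=2$, $\F g(t)=(1+t_1^2)^{-1}(1+t_2^2)^{-1}$ and $Y\in\{-1,1\}$. Let $\beta=(1,\frac23)$ and $\beta'=(\frac23,1)$, so that $\psi_n(\beta)=\psi_n(\beta')=(\log n/n)^{2/29}$. For every $L>0$ there is $c>0$ such that, for all large $n$, some known design density $f\ge f_0/2$ satisfies
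$$\inf_{\tilde m}\ \sup_{m\in\HH(\beta,L)\cup\HH(\beta',L),\ |m|\le1/2}\E|\tilde m-m(x)|\ge c\,n^{-1/15}.$$
\end{Th}

Since $1/15<2/29$, the loss is polynomial. It is caused by adaptation. On either class separately, the ratio estimator of \cite{FT} with a smooth, compactly supported, nonnegative kernel has bias $O(\sum_lh_l^{\beta_l})$ for every design, and its variance is controlled by $\|g\|_\infty$. After clipping, it attains $\psi_n$.

\section{Proofs}\label{secproofs}

Constants $C$ may change from line to line and never depend on $n$. We use three standard facts \cite{Nik}. Spectra add under multiplication. Bernstein's inequality gives $\|\nabla u\|_\infty\le\|u\|_\infty$ for $u\in V(\B)$. If a bounded function has spectrum in a box, then fixing some of its variables leaves a function with spectrum in the projected box.

For an ellipsoid $E$ and a real $\rho\in L^1+L^\infty$, define
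$$|\rho|_E=\sup\Big\{\Big|\int ab\rho\Big|:\ a,b\in V(E),\ \|a\|_2\le1,\ \|b\|_2\le1\Big\}.$$
This seminorm increases with $E$ and has the following properties.
\begin{itemize}
\item[(P1)] $|\rho|_E\le\|\rho\|_\infty$ and $|\rho|_E\le\|K_{2E}*\rho\|_\infty$, because $\|ab\|_1\le1$ and $ab=K_{2E}*(ab)$.
\item[(P2)] If $\rho\ge0$, then $|w\rho|_E\le\|w\|_\infty|\rho|_E$, by the Cauchy--Schwarz inequality.
\item[(P3)] If $w\in V(k'E)$, then $|w\rho|_{kE}\le\|w\|_\infty|\rho|_{(k+k')E}$, by replacing $a$ with $aw$.
\end{itemize}
The propositions and lemmas used in Section \ref{pfth} are proved in Section \ref{pfaux}.

\subsection{Proofs of theorems}\label{pfth}

\subsubsection{Proof of Theorem \ref{oracle}}

Write $\cR=\cR_n$, and note that $\cR\ge C^{-1}\sqrt{\log n/n}$. Take $n$ so large that $\log n\ge A$. The complement of the event in Proposition \ref{conc} contributes at most $C(\log n/n)^q\le C\cR^q$ to the risk. We now work on that event.

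Let $E$ attain $\cR$. Choose $u\in V(E)$ with $\|u\|_\infty\le\log n$ and $\sup_\Omega|m-u|\le2\cR$. Let $m^*=u$ on $\Omega$ and $m^*=m$ elsewhere. Since $\|K_{32F}*((m^*-m)f)\|_\infty\le2A\|K\|_1\cR$ for all $F$, the candidate $(E,m^*,f)$ has score at most $C\cR$. So does the selected candidate $(E',m',f')$. Let $u'\in V(E')$ be its associated function. For $F\in\{E,E'\}$ we have $\Gamma(F)+\pi(F)\le C\cR$. The definition of the score, Proposition \ref{conc} and (P1) then give
\begin{equation}\label{weak}
|f-f'|_{16F}+|mf-m'f'|_{16F}\le C\cR,\qquad F\in\{E,E'\}.
\end{equation}

We next localize. Let $\vartheta>0$ be the sup-norm distance from $\Omega_0$ to $\Omega^c$, and fix $x\in\Omega_0$. With $r=r(E)\wedge r(E')$ and $\operatorname{sinc}t=\sin t/t$, put
$$N=\Big\lfloor\frac{\vartheta r}{e\sqrt d}\Big\rfloor,\qquad \chi(y)=\prod_l\operatorname{sinc}^N\Big(\frac{e(y_l-x_l)}\vartheta\Big).$$
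Then $\chi\in V(E)\cap V(E')$, $\chi(x)=1$ and $|\chi|\le1$. Outside $\Omega$,
$$|\chi|\log n\le e^{-N}\log n\le C(\pi(E)+\pi(E'))\le C\cR .$$
Hence
\begin{equation}\label{tails}
\|\chi(u-m)\|_\infty+\|\chi(u'-m')\|_\infty+\|\chi(u-u')\one_{\Omega^c}\|_\infty\le C\cR .
\end{equation}
Let $\tilde f=f+\one_{\Omega^c}$ and $\tilde f'=f'+\one_{\Omega^c}$. Then $1/A\le\tilde f\le2A$ on all of $\R^d$, $\tilde f-\tilde f'=f-f'$, and
$$\chi u\tilde f-\chi u'\tilde f'=\chi(mf-m'f')+\chi(u-m)f-\chi(u'-m')f'+\chi(u-u')\one_{\Omega^c}.$$
For $F\in\{E,E'\}$, each term on the right has $|\cdot|_{10F}$ seminorm at most $C\cR$. For the first, use (P3) and \eqref{weak}. For the second and fourth, use (P1) and \eqref{tails}. For the third, use (P2), \eqref{tails} and $|f'|_{10F}\le A+C\cR$.

Finally, $\chi u\in V(2E)$, $\chi u'\in V(2E')$ and $\|\chi u\|_\infty\le A+C\cR$. If $c$ is small enough, Proposition \ref{stab} applies with the ellipsoids $2E,2E'$ and gives $|u(x)-u'(x)|\le C\cR$. Since $\hat m(x)=u'(x)$ and the constant is uniform in $x\in\Omega_0$, the theorem follows. \qed

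\subsubsection{Proof of Theorem \ref{rates}}

Let $\sigma\in[d,\infty)^d$ and $S_0=U^\top\operatorname{diag}(\sigma)$. Round the entries of $S_0$ to get an integer matrix $S$. In operator norm, $\|S-S_0\|\le d/2$, so $\|S_0^{-1}S-I\|\le1/2$. Thus $E=S\B$ satisfies
$$\tfrac12S_0\B\subset E\subset\tfrac32S_0\B .$$

Take a real even Schwartz function $k$ on $\R$ whose Fourier transform equals $1$ near $0$ and is supported in $\{|t|\le1/(2\sqrt d)\}$. All its moments of positive order vanish. Let $m=M(U\cdot)$ on $\Omega$, and convolve $M$ with $\sigma_lk(\sigma_l\cdot)$ in the variable $y_l$, for each $l$ in turn. By Taylor's formula in each variable, the result $M_\sigma$ satisfies
$$\|M_\sigma-M\|_\infty\le CL\sum_l\sigma_l^{-\beta_l},\qquad\|M_\sigma\|_\infty\le CL .$$
The spectrum of $M_\sigma(U\cdot)$ lies in $\frac12S_0\B$. So $B(E)\le CL\sum_l\sigma_l^{-\beta_l}$ for large $n$.

Write $\psi=\psi_n(\beta)$. In cases (i) and (ii), take $\sigma_l=\psi^{-1/\beta_l}$. Then $\Lambda_E^2$ is at most $C\prod_l\sigma_l^{2\nu_l+1}$ in (i) and $C\max_l\sigma_l^{2\nu}\prod_l\sigma_l$ in (ii). Both equal $C\psi^{-\kappa}$, so $\Lambda_E\sqrt{\log n/n}\le C\psi$. Also $\prod_l\sigma_l\le\psi^{-\kappa}\le n^{\kappa/(2+\kappa)}$, so $E\in\cE$ for large $n$. In case (iii), take all $\sigma_l=c(\log n)^{1/\varrho}$, with $c$ so small that $\Lambda_E\le n^{1/4}$ for large $n$. Again $E\in\cE$.

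In all cases $r(E)\ge\min_l\sigma_l/2$ gives $\pi(E)=O(\psi)$. Hence $\cR_n=O(\psi)$, and Theorem \ref{oracle} applies. \qed

\subsubsection{Proof of Theorem \ref{lower}}

Put $\psi=\psi_n(\beta)$, $h_l=\psi^{1/\beta_l}$ and $k=\lceil\kappa/2\rceil$. Then
\begin{equation}\label{balance}
\psi^{k+1}\le\psi\prod_lh_l^{\nu_l+1/2}=\sqrt{\log n/n}.
\end{equation}
Fix an integer $N\ge1+\max_l\nu_l$ and let $\cD=\partial_1^N\cdots\partial_d^N$. Choose $G_0\in C_c^\infty((-\frac12,\frac12)^d)$ such that $H=\cD G_0$ has $H(0)=1$. Choose $\eta>0$ with
$$2k\eta(Nd+1)\le1,\qquad 2k\eta\max_l\beta_l<1,$$
and set $\rho=\psi^\eta$ and $J=\lceil\rho^{-2k}\rceil$.

\paragraph{Amplitudes.}
The map $y\mapsto(\sum_{r=1}^ky_r^p)_{1\le p\le k}$ has an invertible Jacobian at $y_r=r/(2k)$, by the Vandermonde determinant. The vector $(\rho^{-p}/J)_{p\le k}$ has norm at most $C\rho^{-k}/J\to0$. By the inverse function theorem, for large $n$ there is $y'$ with $|y'-y|\le C\rho^{-k}/J$ and $\sum_r(y_r'^p-y_r^p)=\rho^{-p}/J$ for all $p\le k$. The numbers $\xi_r=\rho y_r$ and $\xi'_r=\rho y'_r$ lie in $[0,\rho]$, and
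\begin{equation}\label{match}
J\sum_r(\xi_r'^p-\xi_r^p)=1\quad(1\le p\le k),\qquad J\sum_r(\xi'_r-\xi_r)^2\le C .
\end{equation}

\paragraph{Locations.}
Let $I=\{0,\dots,2^N-1\}^d$. Define signs $t(i)=\pm1$, with $t(0)=1$, by
\begin{equation}\label{TM}
\sum_{i\in I}t(i)z^i=\prod_{l=1}^d\prod_{a=0}^{N-1}(1-z_l^{2^a}).
\end{equation}
Split the integers $2^NkJ+1,\dots,2^NkJ+kJ$ into sets $\mathcal J_1,\dots,\mathcal J_k$ of size $J$. The lattice points $ji$, with $j$ among these integers and $i\in I\setminus\{0\}$, are all distinct. Indeed, suppose $ji=j'i'$ and $i_l\ne0$. Then $|i'_l/i_l-1|=|j/j'-1|<2^{-N}$, which forces $i'_l=i_l$, hence $j=j'$ and $i=i'$.

\paragraph{The two hypotheses.}
Let $(a^1_{r,i},a^0_{r,i})$ be $(\xi'_r,\xi_r)$ if $t(i)=1$, and $(\xi_r,\xi'_r)$ otherwise. For $\iota\in\{0,1\}$ and a small constant $c\in(0,1]$, put
$$M_\iota=\iota H+\sum_{r=1}^k\sum_{j\in\mathcal J_r}\sum_{i\in I\setminus\{0\}}a^\iota_{r,i}H(\cdot-ji),\qquad m_\iota(y)=c\psi M_\iota\Big(\frac{y-x}h\Big).$$
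The bumps have disjoint supports. So each derivative of $M_1$ is bounded by a constant $C$, and each derivative of $M_0$ by $C\rho$. We have $\psi h_l^{-\beta_l}=1$ and $\rho\psi h_l^{-\beta'_l}\le1$. For small $c$ it follows that $m_1\in\HH(\beta,L)$, $m_0\in\HH(\beta',L)$ and $|m_\iota|\le1$. Moreover $m_1(x)=c\psi$ and $m_0(x)=0$. Since $Jh_l\to0$, both functions are supported in $\Omega$ for large $n$, and the support condition of Lemma \ref{weighted} holds below.

By disjointness and \eqref{match}, for $1\le p\le k$,
\begin{equation}\label{powers}
M_1^p-M_0^p=\sum_r(\xi_r'^p-\xi_r^p)\sum_{j\in\mathcal J_r}\ \sum_{i\in I}t(i)H^p(\cdot-ji).
\end{equation}
Note that the last sum includes $i=0$. By \eqref{TM}, it equals $\cD G$, where $G$ is $H^p$ convolved in each variable with the $N$ functions $\one_{[0,j2^a]}$, $0\le a<N$. In the notation of Lemma \ref{weighted}, $\|G\|_{(N)}\le CJ^{Nd}$. That lemma, $J^{Nd+1}\le C/\psi$ and \eqref{balance} give, for $2\le p\le k$,
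\begin{equation}\label{small}
\|(m_1^p-m_0^p)*g\|_*\le Cc\,\psi^2J^{Nd+1}\prod_lh_l^{\nu_l+1/2}\le Cc\sqrt{\log n/n}.
\end{equation}
For $p=1$ we use the definition of $M_\iota$ directly. It gives $M_1-M_0=\cD G$, where $G$ is a combination of disjoint translates of $G_0$. The squares of the coefficients have sum at most $C$, by \eqref{match}. So $\|G\|_{(N)}\le C$, and the final bound in \eqref{small} also holds for $p=1$.

\paragraph{Distance between the laws.}
Let $\phi$ be the $\mathcal N(0,s^2)$ density. Under $m_\iota$, the density of $(Y,W)$ is $Q_\iota(y,w)=[(\phi(y-m_\iota)f_0)*g](w)$. Put $f_W=f_0*g$. Since $g$ gives mass at least $1/2$ to some bounded set, $f_W(w)\ge C^{-1}\prod_l(1+w_l^2)^{-1}$. Also $Q_0(y,w)\ge C^{-1}\phi(y)e^{-C|y|}f_W(w)$. Taylor's formula gives
$$|Q_1-Q_0|(y,w)\le C\phi(y)e^{C|y|}\Big(\sum_{p=1}^k|(m_1^p-m_0^p)*g|(w)+(c\psi)^{k+1}f_W(w)\Big).$$
By \eqref{balance} and \eqref{small},
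$$\chi^2:=\int(Q_1-Q_0)^2/Q_0\le C_1c^2\log n/n,$$
with $C_1$ independent of $c$.

We conclude as in \cite{Lep,BL}. Let $\mathcal A=\{|\tilde m_n|\ge c\psi/2\}$. The hypothesis and Markov's inequality give $\P_0(\mathcal A)=O(n^{-\zeta})$. If $C_1c^2<\zeta$, the Cauchy--Schwarz inequality yields
$$\P_1(\mathcal A)^2\le\P_0(\mathcal A)(1+\chi^2)^n\longrightarrow0 .$$
On $\mathcal A^c$ we have $|\tilde m_n-m_1(x)|\ge c\psi/2$, which proves the theorem. \qed

\subsubsection{Proof of Theorem \ref{unbounded}}

Put $\lambda=n^{-1/15}$, $\alpha=\lambda^{1/2}$ and $h=\lambda^{3/2}$. We shall place extra design mass near lines on which the two hypotheses almost agree.

Let $\Pi$ be the $2\pi$-periodic function equal to $\pi/\alpha$ on $[\alpha,2\alpha]\cup[\pi-2\alpha,\pi-\alpha]$ and to $0$ elsewhere on $[0,2\pi)$. Its mean is one. Write $\langle\varphi\rangle$ for the mean of $\varphi\Pi$. For $z_0,z_1\in\mathbb C$, let
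$$\Theta(u)=e^{2iu}-1+\alpha(z_0+z_1\cos u),\qquad \Theta(u)\big(1+\alpha^{-2}\Pi(u)\big)=\sum_kc_ke^{iku}.$$
The symmetry $u\mapsto\pi-u$ gives $\langle\cos u\rangle=\langle\sin2u\rangle=\langle\cos u\cos2u\rangle=0$. Therefore
\begin{align*}
c_0&=-1-\alpha^{-2}\langle1-\cos2u\rangle+(\alpha+\alpha^{-1})z_0,\\
c_2&=1+\alpha^{-2}\langle1-\cos2u\rangle+\alpha^{-1}z_0\langle\cos2u\rangle-i\alpha^{-1}z_1\langle\cos u\sin2u\rangle .
\end{align*}
Here $\langle1-\cos2u\rangle=O(\alpha^2)$ and $\langle\cos u\sin2u\rangle\asymp\alpha$. So we can solve $c_0=c_2=0$ with $z_0=O(\alpha)$ and $z_1=O(1)$. Then $|\Theta|\le C\alpha$ on the support of $\Pi$, whence $|c_k|\le C/\alpha$ for all $k$.

Let $\theta_1=(y_1-x_1)/h+\pi/2$, $\theta_2=(y_2-x_2)/h$ and $u=\theta_2-\theta_1$. Let $b(y)=\prod_lb_0((y_l-x_l)/\lambda)$, where $b_0\in C_c^\infty((-1,1))$ and $b_0(0)=1$. Define
$$m_0=c\lambda b\cos2\theta_1,\qquad m_1=c\lambda b\big[\cos2\theta_2+\alpha\operatorname{Re}\big(e^{2i\theta_1}(z_0+z_1\cos u)\big)\big],$$
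$$f=Z^{-1}f_0\big(1+\alpha^{-2}\Pi(u)\one_{x+[-\lambda,\lambda]^2}\big).$$
The normalizing constant is $Z=1+O(\lambda^2/\alpha^2)$, so $f\ge f_0/2$ for large $n$. We have $|m_\iota|\le Cc\lambda$, and
$$|\partial_2m_0|+|\partial_1m_1|\le Cc,\qquad|\partial_1m_0|+|\partial_2m_1|\le Cc\lambda/h,$$
because $\lambda\alpha=h$. As $\lambda=h^{2/3}$, small $c$ gives $m_0\in\HH(\beta',L)$ and $m_1\in\HH(\beta,L)$. Also $m_1(x)-m_0(x)=c\lambda(2+O(\alpha))$. Since $m_1-m_0=c\lambda b\operatorname{Re}(e^{2i\theta_1}\Theta(u))$, we have in $L^2$
$$(m_1-m_0)f=Z^{-1}f_0(x)\,c\lambda\operatorname{Re}\sum_{k\ne0,2}c_k\,b\,e^{i((2-k)\theta_1+k\theta_2)} .$$
Every term oscillates in both variables, at frequencies $(2-k)/h$ and $k/h$.

For a fixed Schwartz function $\varphi$ and $|\xi|\ge1/h$, splitting the integral at $|t-\xi|=|\xi|/2$ gives
$$\int\lambda^2|\varphi(\lambda(t-\xi))|^2(1+|t|)^{-4}dt\le C\lambda\big(|\xi|^{-4}+(\lambda|\xi|)^{-12}\big)\le C\lambda|\xi|^{-4}.$$
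Apply this in each variable in \eqref{planch}, with $\nu_1=\nu_2=2$. Summing over $k$, we get
$$\|((m_1-m_0)f)*g\|_*\le Cc\lambda\alpha^{-1}\sum_{k\ne0,2}\frac{\lambda h^4}{k^2(k-2)^2}\le Cc\lambda^{15/2}=Cc\,n^{-1/2}.$$
The density of $(Y,W)$ under $m_\iota$ is $\frac12[((1+ym_\iota)f)*g](w)$, $y=\pm1$. It is at least $C^{-1}\prod_l(1+w_l^2)^{-1}$. The $\chi^2$ divergence for one observation is therefore at most $Cc^2/n$. For small $c$, the two laws of the sample are within total variation distance $1/2$, and Le Cam's two-point bound finishes the proof. \qed

\subsection{Auxiliary results}\label{pfaux}

\subsubsection{Propositions}

\begin{Prop}\label{conc}
Under the assumptions of Theorem \ref{oracle} and for $n\ge n_0$, with probability at least $1-Cn^{-q}$, all $E\in\cE$ satisfy
$$\|\hat p_E-K_{32E}*(mf)\|_\infty\vee\|\hat f_E-K_{32E}*f\|_\infty\le\Gamma(E)\le C\Lambda_E\sqrt{\log n/n}.$$
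\end{Prop}

\begin{proof}
Fix $E$ and drop it from $T,\Lambda,\omega,\tau,\hat\sigma$. We have $\|T\|_2\le\Lambda$, $\|T\|_\infty\le\omega^{1/2}\Lambda$ and $\tau\ge\sqrt{\log n}\ge1$. Let
$$\bar Z(z)=(1\vee|Y_E|)\,T(z-W),\qquad v=\Lambda^2+\sup_z\E\bar Z(z)^2,\qquad b=\Lambda\sqrt{n/\log n}.$$
Then $|\bar Z|\le b$ and $b^2\log n/n=\Lambda^2\le v$. By (H) and the independence of $\delta$, we have $v\le C\Lambda^2$ and $\int\E\bar Z(z)^2dz\le C\Lambda^2$.

Apply Lemma \ref{unif} to $T(\cdot-W)$ and to $Y_ET(\cdot-W)$ with parameters $(b,v)$, and to $\bar Z^2$ with parameters $(b^2,b^2v)$. Outside an event of probability $Cn^{2-\gamma}$,
$$\|\hat p_E-\E\hat p_E\|_\infty\vee\|\hat f_E-\E\hat f_E\|_\infty\le2\gamma\sqrt{v\log n/n},\qquad|\hat\sigma^2+\Lambda^2-v|\le2\gamma\Lambda\sqrt v .$$
The last inequality implies $\sqrt v\le\hat\sigma+(2\gamma+1)\Lambda$ and $\hat\sigma\le C\Lambda$. Since $T*g=K_{32E}$, we have $\E\hat f_E=K_{32E}*f$, and for $n\ge n_0$,
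$$\|\E\hat p_E-K_{32E}*(mf)\|_\infty\le\|K\|_1A^2\tau^{1-\mu}\le\tau^{-1}\le\Lambda\sqrt{\log n/n}.$$
This proves the claim for $E$. A union bound over the at most $(2n+1)^{d^2}$ members of $\cE$ completes the proof.
\end{proof}

The next proposition compares two functions whose spectra need not be nested. The associated designs are close only in a weak sense.

\begin{Prop}\label{stab}
For each $A\ge1$ there are $\epsilon_0,C>0$, depending only on $d,K,A$, with the following property. Let $E,E'$ be any ellipsoids, $u\in V(E)$ and $u'\in V(E')$. Let $1/A\le f\le A$ on $\R^d$, and let $0\le f'\in L^1+L^\infty$. If $\epsilon\le\epsilon_0$ and
$$|f-f'|_{5F}\le\epsilon,\qquad|uf-u'f'|_{5F}\le\epsilon\qquad\text{for }F\in\{E,E'\},$$
then $\|u-u'\|_\infty\le C(1+\|u\|_\infty)\epsilon$.
\end{Prop}

\begin{proof}
The statement is invariant under linear changes of variables. Two positive definite quadratic forms can be diagonalized simultaneously. After also rescaling the axes, we may assume that
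$$E=\operatorname{diag}(\sigma)\B,\qquad E'=\operatorname{diag}(\sigma')\B,\qquad\sigma_l\wedge\sigma'_l=1\ \text{ for all }l.$$
Put $D=u-u'$ and $P=K_{E'}*u$, so that $P\in V(E)\cap V(2E')$. Define
$$v=u-P\in V(E),\qquad v'=u'-P\in V(2E').$$
Since $K_{E'}*u'=u'$, we have $v'=-K_{E'}*D$ and $v=D+v'$. Let
$$\rho=vf-v'f'=(uf-u'f')-P(f-f').$$
By (P3), $|\rho|_{3F}\le\epsilon':=(1+\|K\|_1\|u\|_\infty)\epsilon$ for $F\in\{E,E'\}$.

Fix a real Schwartz function $b_0$ on $\R$ with spectrum in $[-d^{-1/2},d^{-1/2}]$, $\|b_0\|_2=1$ and $b_0(0)\ne0$. For $\tau\in[1,\infty)^d$ and bounded $w$, set
$$b_{\tau,z}(y)=\prod_l\tau_l^{1/2}b_0(\tau_l(y_l-z_l)),\qquad N_\tau(w)=\sup_z\|b_{\tau,z}w\|_2\le\|w\|_\infty .$$
Then $b_{\tau,z}\in V(\operatorname{diag}(\tau)\B)$ and $\|b_{\tau,z}\|_2=1$. We write $b_{1,z}$ and $N_1$ when $\tau=(1,\dots,1)$. If $w$ has spectrum in $\prod_l[-2\tau_l,2\tau_l]$, Fourier inversion and the Cauchy--Schwarz inequality applied to $b_{\tau,z}w$ give
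\begin{equation}\label{nik}
|w(z)|\le C\|b_{\tau,z}w\|_2,\qquad\text{hence}\qquad\|w\|_\infty\le CN_\tau(w).
\end{equation}

\emph{Step 1: $N_1(v)\le C\epsilon'$.} We use the identity
$$D^2(f+f')=2(v-v')\rho-(v^2-v'^2)(f-f').$$
Its right side contains no product $vv'$ outside $\rho$, so each term can be tested at one of the two resolutions. Multiply by $b^2$, where $b=b_{1,z}\in V(E)\cap V(E')$, and integrate. Since $bv\in V(2E)$, $bv'\in V(3E')$ and $f'\ge0$,
$$A^{-1}\|bD\|_2^2\le2\epsilon'(\|bv\|_2+\|bv'\|_2)+\epsilon(\|bv\|_2^2+\|bv'\|_2^2).$$
The norm $N_1$ is translation invariant. By Minkowski's inequality, $N_1(v)\vee N_1(v')\le(1+\|K\|_1)N_1(D)$. Therefore
$$A^{-1}N_1(D)^2\le C\epsilon'N_1(D)+C\epsilon N_1(D)^2 .$$
For small $\epsilon_0$ the last term can be absorbed. This gives $N_1(D)\le C\epsilon'$, and the claim follows.

\emph{Step 2: $N_{\sigma'}(v)\le C\epsilon'$.} Let $I=\{l:\sigma'_l>1\}$ and let $J$ be its complement. Then $\sigma_l=1$ on $I$ and $\sigma'_l=1$ on $J$. For fixed $y_J$, the function $y_I\mapsto v(y_I,y_J)$ has spectrum in $[-1,1]^I$. By \eqref{nik} in these variables,
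$$v(y_I,y_J)^2\le C\int v(t_I,y_J)^2\prod_{l\in I}b_0(t_l-y_l)^2\,dt_I .$$
Integrate in $y_J$ against $\prod_{l\in J}b_0(y_l-z_l)^2$. The right side becomes at most $CN_1(v)^2$, uniformly in $y_I$. Then integrate in $y_I$ against the probability density $\prod_{l\in I}\sigma'_lb_0(\sigma'_l(y_l-z_l))^2$. This gives $N_{\sigma'}(v)\le CN_1(v)$.

\emph{Step 3: $\|v'\|_\infty\le C\epsilon'$.} We have $v'^2f=v'^2(f-f')+vv'f-v'\rho$. Multiply by $b^2$ with $b=b_{\sigma',z}\in V(E')$, integrate, and use $f\le A$:
$$A^{-1}\|bv'\|_2^2\le\epsilon\|bv'\|_2^2+A\|bv\|_2\|bv'\|_2+\epsilon'\|bv'\|_2 .$$
Step 2 now gives $N_{\sigma'}(v')\le C\epsilon'$, and \eqref{nik} applies.

\emph{Step 4: $\|v\|_\infty\le C\epsilon'$.} We have $v^2f=v\rho+vv'f'$. Multiply by $b^2$ with $b=b_{\sigma,z}\in V(E)$ and integrate. By (P2) and $|f'|_{2E}\le A+\epsilon$,
$$A^{-1}\|bv\|_2^2\le\big(\epsilon'+(A+\epsilon)\|v'\|_\infty\big)\|bv\|_2 .$$
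Step 3 and \eqref{nik} give the claim. Since $D=v-v'$, the proof is complete.
\end{proof}

\subsubsection{Technical lemmas}

\begin{lemma}\label{unif}
Let $E\in\cE$, and let $Z,Z_1,\dots,Z_n$ be i.i.d.\ random functions in $V(128E)$ with $|Z|\le b$. Suppose that $v>0$ satisfies
$$v\ge b^2\log n/n,\qquad v\ge\sup_z\E Z(z)^2,\qquad\int\E Z(z)^2dz\le C_0v .$$
Then, for $\gamma\ge1$ and with $C$ depending only on $d$,
$$\P\Big(\Big\|\frac1n\sum_iZ_i-\E Z\Big\|_\infty>2\gamma\sqrt{v\log n/n}\Big)\le CC_0n^{2-\gamma}.$$
\end{lemma}

\begin{proof}
Let $S=\sum_i(Z_i-\E Z)$ and $\theta=\sqrt{\log n/(nv)}$, so that $\theta b\le1$. Put $t(z)=\E Z(z)^2/v\in[0,1]$. The inequality $e^y\le1+y+y^2$ for $|y|\le1$ gives $\E e^{\pm\theta S(z)}\le n^{t(z)}\le1+nt(z)$. Hence
$$\E\int\big(\cosh(\theta S(z))-1\big)dz\le C_0n .$$
The function $S$ belongs to $V(128E)$. Bernstein's inequality, after a linear change of variables, shows that $|S|\ge\|S\|_\infty/2$ on a set of volume at least $1/(C|E|)\ge1/(Cn)$. On the event in the statement, $\theta\|S\|_\infty>2\gamma\log n$, so the integral is at least $n^{\gamma-1}/C$. Markov's inequality concludes.
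\end{proof}

For the last lemma, put
$$\|\varphi\|_*^2=\int|\varphi(w)|^2\prod_l(1+w_l^2)\,dw,\qquad\|G\|_{(N)}=\max_{\alpha\in\{0,\dots,N\}^d}\|\partial^\alpha G\|_2 .$$

\begin{lemma}\label{weighted}
Assume (G) and let $x\in\Omega$. Every compactly supported $\varphi\in L^2$ satisfies
\begin{equation}\label{planch}
\|\varphi*g\|_*^2\le C\sum_{\alpha\in\{0,1\}^d}\int\big|\F\big((\cdot-x)^\alpha\varphi\big)(t)\big|^2\prod_l(1+|t_l|)^{-2\nu_l}dt .
\end{equation}
Moreover, let $N\ge1+\max_l\nu_l$ be an integer and $h\in(0,1]^d$. Let $G$ be smooth and supported in $\{z:\max_l|h_lz_l|\le1\}$, and let $\varphi(y)=(\partial_1^N\cdots\partial_d^NG)((y-x)/h)$. Then
$$\|\varphi*g\|_*\le C\|G\|_{(N)}\prod_lh_l^{\nu_l+1/2}.$$
\end{lemma}

\begin{proof}
Translation by $x$ changes the weight by a bounded factor, so take $x=0$. By Plancherel's formula, $\|\varphi*g\|_*^2=(2\pi)^{-d}\sum_{\alpha\in\{0,1\}^d}\|\partial^\alpha(\F\varphi\,\F g)\|_2^2$. Leibniz's rule and (G) give \eqref{planch}.

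For the second claim, use $z_l\partial_l^NG=\partial_l^{N-1}(z_l\partial_lG-(N-1)G)$. Together with the support condition, it shows that
$$y^\alpha\varphi(y)=(\partial_1^{N-1}\cdots\partial_d^{N-1}G_\alpha)(y/h),\qquad\|G_\alpha\|_{(N-1)}\le C\|G\|_{(N)} .$$
After the substitution $\xi=ht$, the corresponding integral in \eqref{planch} is at most
$$\prod_lh_l^{2\nu_l+1}\int|\F G_\alpha(\xi)|^2\prod_l|\xi_l|^{2(N-1-\nu_l)}d\xi\le C\|G_\alpha\|_{(N-1)}^2\prod_lh_l^{2\nu_l+1},$$
because $0\le N-1-\nu_l\le N-1$.
\end{proof}

\end{document}
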